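\documentclass[reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[Reflection groups of signature $(2,n)$]{Reflection groups of signature $(2,n)$: their Frobenius manifolds and Landau--Ginzburg superpotentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D45; Secondary 11F55, 32S30}
\keywords{Frobenius manifold, orthogonal modular form, exceptional singularity}

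\begin{abstract}
Let $W$ be a lattice in $O(2,n)$, $n\ge3$, with a free algebra of modular forms. We extend its orbit space by one coordinate, the invariant quadratic form. Near the null cone the result is a Frobenius manifold, provided the top weight of a generator exceeds the other weights by at least two. The structure may have poles, and a structure without poles exists exactly when the weights satisfy one numerical identity. The construction covers all 26 free algebras in Wang's classification, including Igusa's. It also recovers the flat structures of Arnold's fourteen exceptional singularities from their monodromy groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

K.~Saito found a flat structure on the orbit space of a finite reflection group \cite{Sa1}. For the groups of type $ADE$ it is the structure that a primitive form puts on the deformation space of a simple singularity. He proposed to continue in this way \cite{Sa2,Sa4}: attach to a singularity the reflection group of its Milnor lattice, and obtain the flat coordinates from the invariant theory of that group. For simple elliptic singularities this was done in \cite{Sa3,Sat}. Related constructions exist for Jacobi groups \cite{Ber}, extended affine Weyl groups \cite{DZ,DSZZ,BvG} and affine Weyl groups \cite{JLTZ}. For the Weyl groups of cusp singularities see \cite[Conjecture 1.1]{STW}.

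The next case is that of Arnold's fourteen exceptional singularities. Their Milnor lattices are nondegenerate of signature $(2,n)$, and the invariants are orthogonal modular forms. Looijenga \cite{Lo1,Lo2} identified a hyperplane in each deformation space with the spectrum of a free algebra of such forms. Many other free algebras are now known \cite{Ig1,HU,WW,Wa}. For $n=1$, Milanov \cite{Mi} started from the quantum cohomology of $\mathbb P^2$ and inverted its period map by series with quasi-modular coefficients. To our knowledge, however, no Frobenius manifold has been constructed from the invariant theory of a lattice in $O(2,n)$ with $n\geq 3$. This paper provides:
\begin{itemize}
\item such a construction, with a criterion for the absence of poles;
\item a proof that, for the exceptional singularities, it gives Saito's flat structure.
\end{itemize}

The method comes from Dubrovin, Strachan, Zhang and Zuo \cite{DSZZ}. They work on an orbit space with one added coordinate and look for a constant vector field $e$ along which the invariant metric $g$ and its contravariant Christoffel symbols are affine. They take $\Lie_eg$ as the second metric, and allow it to degenerate on a hypersurface.

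Here the added coordinate is the quadratic form $q$, and two new difficulties appear. First, $q$ has negative weight, so homogeneity gives the affine dependence only on $q=0$. We build the pencil there and extend it by the unfolding theorem of Hertling and Manin \cite{HM}. Second, there is no closed formula for $g$ from which to compute $\det\Lie_eg$. We deduce that this determinant is nonzero from the irreducibility of the group.

\subsection{The main results}

Let $V$ be the complexification of a real vector space with a symmetric bilinear form of signature $(2,n)$, $n\ge3$. Put $N=n+2$ and $q(x)=(x,x)$. Let $\D$ be one of the two components of
\[
\{x\in V\mid q(x)=0,\ (x,\bar x)>0\}.
\]
It is a $\C^*$-bundle over a bounded symmetric domain. Let $W$ be a lattice in the real orthogonal group which preserves $\D$. A function has \emph{weight} $k$ if $f(cx)=c^{-k}f(x)$. Equivalently $\vartheta f=kf$, where $\vartheta$ is the vector field on $V$ with value $-x$ at $x$. Thus $q$ has weight $k_0=-2$.

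To allow modular forms with poles, let $Y\subset\D$ be the complement of a $W$-invariant locally finite family of hyperplane sections, possibly empty.

\begin{de}\label{free}
The pair $(W,Y)$ is \emph{free} if there are $W$-invariant holomorphic functions $f_1,\dots,f_{n+1}$ on $Y$, of positive integer weights
\[
k_1\le\dots\le k_{n+1}=h,
\]
which identify $Y/W$ with the complement $U$ of an algebraic subset $Z$ in $S=\C^{n+1}$. We require $\operatorname{codim}Z\ge2$, and $\operatorname{codim}Z\ge3$ if $n$ is even.
\end{de}

If $W$ is arithmetic and its algebra of holomorphic modular forms of integer weight is a polynomial ring, then $(W,\D)$ is free. Indeed, $Z$ is then the cone over the Baily--Borel boundary \cite{BB}, so $\dim Z\le2$. From now on $(W,Y)$ is free, and $\pi\colon Y\to U$ is the quotient map.

A \emph{thickening} of a complex manifold $X$ is a sheaf of algebras on $X$ which is locally isomorphic to the sheaf of germs along $X\times\{0\}$ of holomorphic functions on $X\times\C$. Tensors and Frobenius structures on a thickening are defined as usual.

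\begin{de}
The \emph{extended orbit space} $\M$ is the space $U$ with the sheaf of $W$-invariant germs along $Y$ of holomorphic functions on $V$.
\end{de}

We shall see that $\M$ is a thickening of $U$. The form on $V$ induces a symmetric form $g$ on $T^*\M$, and $\vartheta$ descends to $\M$. The image in $U$ of the mirrors of $W$ is the zero set of a squarefree polynomial $\Delta(f_1,\dots,f_{n+1})$, the \emph{discriminant}.

\begin{Mthm}\label{mt1}
Suppose that $k_n\le h-2$. Then $\Delta$ has degree $n+2$ in $f_{n+1}$. Let $\delta(f_1,\dots,f_n)$ be its leading coefficient. Over $U\setminus\{\delta=0\}$ the space $\M$ carries a Frobenius structure of charge $d=1+2/h$ such that
\begin{enumerate}
\item the intersection form is $g$;
\item the Euler vector field is $E=\vartheta/h$;
\item the unity is tangent to $U$, and restricts there to $\p/\p f_{n+1}$.
\end{enumerate}
These properties determine the structure, even as a germ at one point. It is generically semisimple, and it extends to a thickening of $S\setminus\{\delta=0\}$.
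\end{Mthm}

The next result makes no assumption on the weights.

\begin{Mthm}\label{mt2}
The weights of every free pair satisfy
\begin{equation}\label{ineq}
(n+2)\,h\le 2\,(n+k_1+\dots+k_{n+1}).
\end{equation}
Equality holds if and only if $\M$ carries, over the whole of $U$, a Frobenius structure whose intersection form is $g$ and whose Euler vector field is a constant multiple of $\vartheta$. In that case:
\begin{enumerate}
\item the structure is unique up to rescaling the unity, and $k_i+k_{n+1-i}=h-2$ for $0\le i\le n+1$;
\item there are flat coordinates $t_0=-q/2h,\ t_1,\dots,t_{n+1}$ of weights $k_0,\dots,k_{n+1}$, and the restrictions of $t_1,\dots,t_{n+1}$ to $Y$ generate $\C[f_1,\dots,f_{n+1}]$;
\item every $W$-invariant germ along $Y$ of weight $k$ is a locally convergent series $\sum_jq^jP_j(t_1,\dots,t_{n+1})$, with $P_j$ a polynomial of weight $k+2j$;
\item the potential is
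\begin{equation}\label{pot}
F=\tfrac12t_0t_{n+1}^2+\tfrac12t_{n+1}\sum_{i,j=1}^n\eta_{ij}t_it_j+\sum_{j\ge0}t_0^jF_j(t_1,\dots,t_n),
\end{equation}
where $F_j$ is a polynomial of weight $2h-2+2j$. The series converges near $t=0$.
\end{enumerate}
\end{Mthm}

Wang \cite{Wa} proved that exactly 26 groups have a free algebra of modular forms, among those which contain the discriminant kernel of an even lattice of signature $(2,n)$ splitting two hyperbolic planes. Main Theorem \ref{mt1} applies to all 26, and equality holds in \eqref{ineq} for seven of them (Section \ref{examples}).

\begin{Mthm}\label{mt3}
Let $\varphi$ be one of the fourteen weighted homogeneous exceptional unimodal singularities, with monodromy group $W$. The Frobenius manifold defined by a homogeneous primitive form of $\varphi$ is isomorphic, up to a constant factor in the metric, to the one that Main Theorem \ref{mt2} attaches to $W$. The invariants $t_0,\dots,t_{n+1}$ invert the period map of the primitive form near $Y$.
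\end{Mthm}

Section \ref{sec2} treats the invariants and the discriminant. Main Theorems \ref{mt1} and \ref{mt2} are proved in Section \ref{sec3}, and Main Theorem \ref{mt3} in Section \ref{sec4}.

\section{The invariants and the discriminant}\label{sec2}

\begin{lem}\label{local}
The stabilizer in $W$ of a point of $Y$ is a finite group generated by orthogonal reflections. The space $\M$ is a thickening of $U$, in which $U$ is defined by $q=0$.
\end{lem}
\begin{proof}
The action on $\D$ is proper, so the stabilizer $W_y$ is finite. Since $U$ is smooth, $W_y$ acts on $T_yY$ as a group generated by pseudo-reflections. It fixes $dq\ne0$ at $y$, so $V$ is the sum of $T_yY$ and a trivial representation. The generators are therefore orthogonal pseudo-reflections of $V$, and have order two.

The function $q$ and an equivariant linear projection onto $T_yY$ give local coordinates on $V$ in which $W_y$ acts on the second factor only. Hence $V/W_y$ is locally the product of $\C$ and $U$.
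\end{proof}

In particular, off the mirrors $\pi$ is a connected Galois covering with group $W$.

\begin{lem}\label{lift}
Each $f_i$ extends to a $W$-invariant function $y^i$ of weight $k_i$, defined along $Y$ modulo $q^2$.
\end{lem}
\begin{proof}
For odd $n$ we use harmonic extension, as in \cite{GJMS}. Let $\Box$ be the Laplacian of $V$. If $H$ has weight $k+2$, then
\[
\Box(qH)\equiv2(n-2-2k)H\pmod q,
\]
and $n-2-2k\neq0$. So a function of weight $k$ on $Y$ has locally a unique extension $\tilde f$ of weight $k$, modulo $q^2$, with $\Box\tilde f\equiv0\pmod q$. By uniqueness these extensions glue, and the extension of an invariant function is invariant.

For even $n$, Lemma \ref{local} gives an exact sequence
\[
0\to\cO_U\xrightarrow{\ q\ }\cO_\M/(q^2)\to\cO_U\to0 .
\]
Since $\operatorname{codim}Z\ge3$, we have $H^1(U,\cO_U)=H^1(S,\cO_S)=0$ by Scheja's theorem \cite{Sch}. Thus $f_i$ lifts. Averaging over the unit circle in $\C^*$ gives a lift of weight $k_i$.
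\end{proof}

Put $y^0=q$. The differentials $dy^0,\dots,dy^{n+1}$ are well defined along $Y$, and form a frame of $T^*\M|_U$. Let $\E$ be the trivial bundle on $S$ with this frame. We use $y^1,\dots,y^{n+1}$ as coordinates on $S$, and regard the vector fields $\p_1,\dots,\p_{n+1}$ as part of the dual frame. Then $\vartheta=\sum_{l\ge1}k_ly^l\p_l$ on $S$.

Off the mirrors $\pi^*\E=T^*V|_Y$. So the trivial connection of $V$ induces a flat connection $\nabla$ on $\E$, which preserves $g$. Define
\[
g^{ij}=g(dy^i,dy^j),\qquad \Gamma^{ij}_l=g(\nabla_l\,dy^i,dy^j),\qquad 0\le i,j\le n+1,\quad l\geq1 .
\]
We have $dq=2(x,\cdot)$, and Hessians are symmetric. Hence, along $S$ and for $l,m\ge1$,
\begin{equation}\label{three}
g(dq,\cdot)=-2\vartheta,\qquad g(\nabla_l\,dq,\cdot)=2\p_l,\qquad(\nabla_l\,dy^j)(\p_m)=(\nabla_m\,dy^j)(\p_l).
\end{equation}

\begin{prop}\label{poly}
The functions $g^{ij}$ and $\Gamma^{ij}_l$ are polynomials on $S$, of weights $k_i+k_j+2$ and $k_i+k_j+2-k_l$. The determinant $\Delta=\det(g^{ij})$ is a squarefree equation of the image of the mirrors. Its weight is $2(n+k_1+\dots+k_{n+1})$.
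\end{prop}
\begin{proof}
The function $(dy^i,dy^j)$ and the one-form $(\nabla dy^i,dy^j)$ are holomorphic and invariant on $Y$. At a generic point of a mirror, $\pi$ has the form $(\sigma,\xi)\mapsto(\sigma^2,\xi)$, so both descend to $U$ outside codimension two. By Hartogs' theorem they extend to $S$. They are homogeneous of the stated weights, hence polynomial.

Up to a constant, $\Delta$ is the square of the Jacobian of $y^0,\dots,y^{n+1}$ with respect to linear coordinates on $V$. On $Y$ this Jacobian vanishes only on the mirrors, and to first order. So $\Delta$ vanishes to first order on their image. Its weight is $\sum_{i=0}^{n+1}(2k_i+2)$.
\end{proof}

The following proposition replaces the explicit determinant computed in \cite[Theorem 3.4]{DSZZ}. Pencils of parallel lines were used in a similar way for finite groups by Bessis \cite{Bes}.

\begin{prop}\label{degree}
Let $z$ be one of the coordinates on $S$, and let $\ell$ be a generic line parallel to the $z$-axis. Then $\deg_z\Delta\ge N$, and $\nabla$ has no nonzero single-valued parallel section on $\ell\setminus\{\Delta=0\}$.
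\end{prop}
\begin{proof}
Put $m=\deg_z\Delta$. The line $\ell$ misses $Z$, and meets $\{\Delta=0\}$ transversally in $m$ points.

Suppose that $m=0$. Then $\ell$ lifts to a holomorphic map $\C\to Y$. Its projection to the bounded domain $\D/\C^*$ is constant, by Liouville's theorem. So $\p_z$ is proportional to $\vartheta$ at a generic point of $S$, which is false. Thus $m\ge1$.

The covering $\pi$ gives a surjection from
\[
\pi_1(U\setminus\{\Delta=0\})=\pi_1(S\setminus\{\Delta=0\})
\]
onto $W$. Let $W'$ be the image of $\pi_1(\ell\setminus\{\Delta=0\})$. It is generated by $m$ reflections.

Over a Zariski open set of $\C^n$, projection along $z$ makes $S\setminus\{\Delta=0\}$ a locally trivial fibration with fibre $\ell\setminus\{\Delta=0\}$. The fundamental group of the total space of this fibration surjects onto $\pi_1(S\setminus\{\Delta=0\})$, and the image in it of the fundamental group of the fibre is normal. Hence $W'$ is normal in $W$.

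It follows that the span of the $m$ roots, which equals $\sum_{w\in W'}(w-1)V$, is $W$-invariant. By the Borel density theorem $W$ acts irreducibly on $V$. So the roots span $V$. Therefore $m\ge N$, and $W'$ fixes no nonzero vector. Since $W'$ is the monodromy group of $\nabla$ on the punctured line, both claims follow.
\end{proof}

\section{Frobenius manifold structures on the extended orbit space}\label{sec3}

\subsection{A flat pencil along the null cone}

In this subsection and the next we assume $k_n\le h-2$, and write $z=y^{n+1}$. The next lemma establishes on $q=0$ the linearity condition of \cite[Lemma 3.3]{DSZZ}, which goes back to \cite[Appendix D]{Du}.

\begin{lem}\label{affine}
The lifts $y^i$ can be chosen so that all $g^{ij}$ and $\Gamma^{ij}_l$ have degree at most one in $z$.
\end{lem}
\begin{proof}
If $i,j\le n$, then $g^{ij}$ has weight less than $2h$, so it is affine in $z$. Also $g^{0,n+1}=-2hz$.

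For $1\le i\le n$ the weight of $g^{i,n+1}$ is at most $2h$. So its only possible nonlinear term is $a_iz^2$, with $a_i$ constant and $k_i=h-2$. Replacing $y^i$ by $y^i+a_iqz/2h$ adds $(a_iz/2h)\,dq$ to $dy^i$, and removes this term.

The weight of $g^{n+1,n+1}$ is $2h+2$, which is less than $3h$ because $h\ge3$. Its only possible nonlinear term is $az^2$, where $a(y^1,\dots,y^n)$ has weight $2$. Replacing the lift $y^{n+1}$ by $y^{n+1}+aqz/4h$ removes this term. It changes each $g^{i,n+1}$, $i\leq n$, only by a term linear in $z$.

Finally, $\Gamma^{ij}_l$ has weight less than $2h$ unless $i=j=n+1$. In that case it equals $\frac12\p_lg^{n+1,n+1}$.
\end{proof}

Fix such lifts, and regard $g$ and $\Gamma_l$ as maps $\E\to\E^*$. Then $\nabla_l=\p_l+g^{-1}\Gamma_l$. Put
\[
\eta=\p_zg,\qquad\gamma_l=\p_z\Gamma_l .
\]
Lemma \ref{affine} gives $\deg_z\Delta\le N$, and Proposition \ref{degree} gives the opposite inequality. Hence $\deg_z\Delta=N$, and
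\[
\delta=\det\eta\neq0 .
\]
On $S^\circ=S\setminus\{\delta=0\}$ define
\begin{equation}\label{defs}
R=\eta^{-1}g,\qquad D_l=\p_l+\eta^{-1}\gamma_l,\qquad\Phi_l=\eta^{-1}\Gamma_l-R\,\eta^{-1}\gamma_l .
\end{equation}
The endomorphisms $\Phi_l$ do not depend on $z$. The translation $z\mapsto z+\lambda$ transforms $g$ into $g+\lambda\eta$, and $\nabla$ into
\begin{equation}\label{pencil}
\nabla^\lambda=D+(R+\lambda)^{-1}\Phi .
\end{equation}
Thus $\nabla^\lambda$ is flat and preserves $g+\lambda\eta$, for every $\lambda$.

\begin{de}[\cite{HM}]
A \emph{Frobenius type structure} on a vector bundle consists of a flat connection $D$, a parallel nondegenerate symmetric form $\eta$, an endomorphism-valued one-form $C$, and endomorphisms $R,\V$. They are required to satisfy
\begin{gather*}
[C_v,C_w]=[C_v,R]=0,\qquad D\wedge C=0,\qquad D\V=0,\\
D_vR=C_v+[\V,C_v],\qquad C_v^\dagger=C_v,\quad R^\dagger=R,\quad\V^\dagger=-\V ,
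\end{gather*}
where $\dagger$ is the adjoint for $\eta$. (Our $C$ has the opposite sign to that of \cite{HM}.)
\end{de}

A Frobenius manifold of charge $d$ has such a structure on its tangent bundle. Here $D$ is the Levi-Civita connection, $C_v=v\,\circ$, $R=E\,\circ$ and $\V=DE-\frac{2-d}2$.

The computation below is a metric version of the passage from Okubo systems to flat structures in \cite{KMS}. In our setting the rank of the bundle exceeds the dimension of the base by one.

\begin{prop}\label{fts}
The endomorphism $B=\Phi_z$ is invertible. The data $D$, $\eta$, $R$ and
\[
C=\Phi B^{-1},\qquad\V=\tfrac12-B
\]
form a Frobenius type structure on $\E|_{S^\circ}$. The section $\zeta=-dq/2h$ satisfies
\begin{equation}\label{zeta}
D\zeta=0,\qquad\V\zeta=\Bigl(\frac12+\frac1h\Bigr)\zeta,\qquad C_v\zeta=\eta^{-1}v\quad(v\in TS^\circ).
\end{equation}
At each point of $S^\circ$ the vectors $C_v\zeta$ and $C_vC_w\zeta$ span the fibre of $\E$.
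\end{prop}
\begin{proof}
Clearly $R^\dagger=R$. Since $\nabla^\lambda$ preserves $g+\lambda\eta$, comparison of powers of $\lambda$ gives
\begin{equation}\label{metric}
D\eta=0,\qquad DR=\Phi+\Phi^\dagger .
\end{equation}
The first two formulae of \eqref{three} give
\begin{equation}\label{first}
\eta\zeta=\p_z,\qquad D\zeta=0,\qquad\Phi_v\zeta=-h^{-1}\eta^{-1}v .
\end{equation}
In particular $\p_z$ is a $D$-parallel section of $\E^*$.

We show next that $\gamma_z=0$. The third formula of \eqref{three} holds for every $\nabla^\lambda$, hence for the limit $D$. So for $l\ge1$
\[
(D_z\,dy^j)(\p_l)=(D_l\,dy^j)(\p_z)=0 .
\]
Thus the image of $\eta^{-1}\gamma_z$ lies in the line spanned by $dq$. This endomorphism is skew, because $\p_z\eta=0$ and $D\eta=0$. A skew endomorphism of rank at most one is zero. Therefore $D_z=\p_z$, and \eqref{metric} gives $B+B^\dagger=1$.

Put $P=(R+\lambda)^{-1}$. By \eqref{metric}, the curvature of \eqref{pencil} is
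\[
D^2+P\,(D\wedge\Phi-\Phi^\dagger\wedge P\Phi).
\]
It vanishes for all $\lambda$. Letting $\lambda\to\infty$ twice, we obtain
\begin{equation}\label{flat}
D^2=0,\qquad D\wedge\Phi=0,\qquad\Phi_l^\dagger P\Phi_m=\Phi_m^\dagger P\Phi_l .
\end{equation}
In particular $D_lB=D_z\Phi_l=0$, so $B$ is parallel.

On a generic line parallel to the $z$-axis we have $\nabla_z=\p_z+R^{-1}B$, with $B$ constant. A nonzero vector in $\ker B$ would be a single-valued parallel section, contrary to Proposition \ref{degree}. So $B$ is invertible, everywhere on $S^\circ$.

Now $C_z=1$, and the last equation of \eqref{flat} becomes
\[
C_l^\dagger PC_m=C_m^\dagger PC_l .
\]
Taking the index $m$ to be that of $z$ gives $C_l^\dagger P=PC_l$. Hence $C_l^\dagger=C_l$ and $[C_l,R]=0$. The general case then gives $[C_l,C_m]=0$. Also $D\wedge C=0$, the endomorphism $\V$ is parallel and skew, and
\[
DR=CB+(1-B)C=C+[\V,C].
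\]
This proves the first assertion. By \eqref{first} we have $B\zeta=-\zeta/h$, and \eqref{zeta} follows.

The vectors $C_v\zeta=\eta^{-1}v$ fill the hyperplane $\zeta^\perp$. Since $N-1>N/2$, the form $\eta$ does not vanish on this hyperplane. So there are $v,w$ with
\[
\eta(C_vC_w\zeta,\zeta)=\eta(C_w\zeta,C_v\zeta)\ne0 .
\]
Then $C_vC_w\zeta\notin\zeta^\perp$, which proves the last assertion.
\end{proof}

\subsection{The Frobenius structure}

We use the following result.

\begin{thm}[{\cite[Theorem 4.5]{HM}}]\label{hm}
Consider a Frobenius type structure on a bundle $K$ over a germ of a complex manifold $(X,p)$, and a vector $\zeta\in K_p$. Suppose that
\begin{enumerate}
\item the map $T_pX\to K_p$, $v\mapsto C_v\zeta$, is injective;
\item $\zeta$ and its images under iterates of $R$ and the $C_v$ span $K_p$;
\item $\V\zeta=\frac d2\zeta$.
\end{enumerate}
Then there are a germ $M$ of a Frobenius manifold of charge $d$, an embedding $X\subset M$, and an isomorphism of Frobenius type structures $K\cong TM|_X$ which sends $\zeta$ to the unity. These data are unique up to a unique isomorphism.
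\end{thm}

We also recall some standard facts about a Frobenius manifold \cite{Du}. Identify its tangent and cotangent bundles by $\eta$. The intersection form is $\eta(R\,\cdot,\cdot)$, and its Levi-Civita connection is flat and equals
\begin{equation}\label{lc}
D+R^{-1}C\,(\tfrac12-\V).
\end{equation}
The Euler field is a homothety of the intersection form. The flow of the unity preserves $D,\eta,C,\V$, and sends $R$ to $R+\lambda$. Where $R$ has distinct eigenvalues $u_a$, these are local coordinates, and the intersection form is $\sum_au_a\eta^{aa}\p_{u_a}^2$ with all $\eta^{aa}\ne0$.

\begin{proof}[Proof of Main Theorem \ref{mt1}]
The statement on the degree of $\Delta$ was proved above. Put $U^\circ=U\cap S^\circ$.

\emph{Step 1. Unfolding.}
By Proposition \ref{fts}, Theorem \ref{hm} applies at every point of $S^\circ$, with $d=1+2/h$. By uniqueness the resulting germs glue to a thickening $M$ of $S^\circ$ with a Frobenius structure.

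Through $\eta$ we obtain an identification $T^*M|_{S^\circ}=\E$. By \eqref{zeta} it is compatible with the restriction of one-forms to $S^\circ$. Along $S^\circ$ the unity is $\eta\zeta=\p_z$, and the Euler field is $g\zeta=\vartheta/h$. The intersection form is $g$. By \eqref{pencil} and \eqref{lc}, its Levi-Civita connection restricts to $\nabla$.

The characteristic polynomial of $R$ is
\[
\det(R+\lambda)=\Delta(y^1,\dots,y^n,z+\lambda)/\delta .
\]
Since $\Delta$ is squarefree, the eigenvalues of $R$ are distinct at a generic point. So $M$ is generically semisimple. It remains to identify $M$ with $\M$ over $U^\circ$, and to prove uniqueness.

\emph{Step 2. Comparison away from the discriminant.}
Let $p\in U^\circ$ with $\Delta(p)\ne0$. Identify a neighbourhood of $p$ in $U$ with an open set $Y_p\subset Y$.

For a linear function $\xi$ on $V$, the section $d\xi$ of $\E$ is $\nabla$-parallel. It extends to a one-form on $M$ which is parallel for the intersection form, and hence closed. Choose its primitive to be equal to $\xi$ on $Y_p$. These primitives define a local isometry $x\colon M\to V$ which extends the inclusion of $Y_p$.

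Replacing $Y_p$ by $wY_p$, for $w\in W$, replaces $x$ by $wx$. So we obtain an isomorphism $M\cong\M$ over $U^\circ\setminus\{\Delta=0\}$, which takes the intersection form to $g$. The Euler field is a homothety, hence an affine vector field in the coordinates $x$. It equals $\vartheta/h$ along $Y_p$, and $Y_p$ lies in no affine hyperplane. Therefore $E=\vartheta/h$.

\emph{Step 3. Comparison along the discriminant.}
Let $\Sigma$ be the set of points of $U^\circ\cap\{\Delta=0\}$ at which $R$ has a multiple eigenvalue. It has codimension at least two in $U^\circ$.

Let $p\in U^\circ\setminus\Sigma$ with $\Delta(p)=0$, and let $u_1$ be the eigenvalue that vanishes at $p$. On the double cover $M'$ of $M$ defined by $\sigma^2=u_1$, the intersection form is
\[
\tfrac14\eta^{11}\p_\sigma^2+\sum_{a>1}u_a\eta^{aa}\p_{u_a}^2 .
\]
It is holomorphic, nondegenerate and flat. So $x$ extends to a local biholomorphism $M'\to V$.

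Since $\p_zu_1=1$, the preimage of $U$ in $M'$ is the smooth double cover of $U$ branched along $\Delta=0$. The map $x$ identifies it with an open set of $Y$. The deck transformation of $M'$ is an isometry. In the coordinates $x$ it is affine, and on this open set it agrees with a reflection of $W$. So it equals that reflection. Thus the isomorphism $M\cong\M$ extends to $p$.

Finally, the isomorphism and its inverse extend across $\Sigma$. To see this, write both thickenings locally as products. Apply Hartogs' theorem to the coordinate functions on two-dimensional balls in $U$ transverse to $\Sigma$, treating the remaining variables, including $q$, as parameters. This proves existence.

\emph{Step 4. Uniqueness.}
Let $e$ be the unity just constructed. Let $e'$ be the unity of a second Frobenius structure with properties (1)--(3), defined near a point of $U^\circ$. By analytic continuation we may suppose that the point is generic. Then $\Delta\ne0$ there, and $e$ and $E$ are linearly independent.

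The flat metrics on $T^*\M$ are $\eta=\Lie_eg$ and $\eta'=\Lie_{e'}g$, and $\Lie_e\eta=\Lie_{e'}\eta'=0$. From $g(dq)=-2hE$ we get
\[
\eta(dq)=-2he,\qquad\eta'(dq)=-2he' .
\]
So $q$ is a flat coordinate for both structures. The constants $e(q)$ and $e'(q)$ are zero, since both fields are tangent to $U$.

Write $e'=e+qX$, and $a\odot b=a\otimes b+b\otimes a$. For a symmetric contravariant tensor $T$ we have $\Lie_{qX}T=q\Lie_XT-X\odot T(dq)$. Hence
\[
\eta'=\eta+2h\,X\odot E+q\,\Lie_Xg .
\]
Using $[e,E]=e$, we find that along $U$
\[
0=\Lie_{e'}\eta'=2h\,\bigl([e,X]\odot E+2\,X\odot e\bigr).
\]
Reduction modulo $E$ shows that $X=aE$ along $U$, for some function $a$. The equation becomes $e(a)\,E\odot E+3a\,e\odot E=0$, so $a=0$. Thus $e'\equiv e\pmod{q^2}$.

Consequently $\eta'=\eta$ along $U$, and the flows of $e$ and $e'$ act in the same way on $T^*\M|_U$. By \eqref{lc}, the transform of $\nabla$ by this flow is $D+(R+\lambda)^{-1}C(\frac12-\V)$, for either structure. This family of connections determines $D$ and $C(\frac12-\V)$. Since $C_e=1$ and $\frac12-\V$ is invertible, it determines $\V$ and $C$. So the two Frobenius type structures along $U$ coincide.

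By Theorem \ref{hm}, the two Frobenius structures differ by a local automorphism of $\M$ which is the identity on $U$. This automorphism preserves $g$, so it is affine in the coordinates $x$. It fixes an open subset of $Y$ pointwise, so it is the identity.
\end{proof}

\subsection{Flat coordinates}

We now drop the assumption $k_n\le h-2$.

\begin{proof}[Proof of Main Theorem \ref{mt2}]
Let $z=y^{n+1}$. By Proposition \ref{degree} the weight of $\Delta$ is at least $Nh$. With Proposition \ref{poly} this gives \eqref{ineq}.

Suppose that $\M$ has a Frobenius structure over all of $U$, with intersection form $g$ and Euler field $\vartheta/h'$. In the frame $dy^i$, the components $\eta^{ij}$ of its flat metric along $U$ have weights $k_i+k_j+2-h'$. So $\det(\eta^{ij})$ is a homogeneous function on $U$ without zeros. It extends to $S$ without zeros, and is therefore constant. Hence $\Delta$ has weight $Nh'$, and $h'\ge h$.

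The components of the unity along $U$ have weights $k_i-h'$. They extend to polynomials and are not all zero. So $h'=h$, and equality holds in \eqref{ineq}.

Conversely, suppose that equality holds. By Proposition \ref{degree}, $\Delta$ restricts to a nonzero multiple of $z^N$ on the $z$-axis. On this axis $g^{00}=0$, and every other entry $g^{ij}$ has positive weight, so it is divisible by $z$. In a nonzero term $\prod_ig^{i\,\tau(i)}$ of the determinant, every factor must therefore have degree exactly one in $z$. This means that
\[
k_i+k_{\tau(i)}=h-2\qquad(0\le i\le n+1).
\]
The duality in (1) follows. In particular $k_n=h-2-k_1\le h-3$. So Main Theorem \ref{mt1} applies, and $\delta$ is a nonzero constant. This gives the structure over all of $U$.

For any other such structure, the weights $k_i-h$ of the components show that the unity restricts on $U$ to a constant multiple of $\p_z$. Uniqueness now follows from Main Theorem \ref{mt1}.

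The structure extends to a thickening $M$ of the simply connected space $S$. The Euler field vanishes at $0\in S$. Its linearization there is diagonalizable: the eigenvalues are $k_1/h,\dots,k_{n+1}/h$ along $S$, and $-2/h$ in the normal direction. So there are flat coordinates $t_i$ of weights $k_i$ which vanish at $0$, and they extend along all of $S$. We may take $t_0=-q/2h$ and $e=\p/\p t_{n+1}$.

On $S$ the functions $t_1,\dots,t_{n+1}$ are homogeneous polynomials with independent differentials at $0$. As the weights are positive, they generate $\C[f_1,\dots,f_{n+1}]$. This proves (2).

Expand an invariant germ in powers of $q$, in the coordinates $q,t_1,\dots,t_{n+1}$. The coefficients are homogeneous holomorphic functions on $U$, hence polynomials. This proves (3). The potential is holomorphic at $0\in M$ and has weight $(3-d)h=2h-2$, which gives (4).
\end{proof}

\subsection{Examples}\label{examples}

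\begin{ex}
The 26 groups of Wang's classification \cite{Wa} are indexed by root systems of rank $r$, with $n=r+2$ and $Y=\D$. Their weights were found in \cite{WW}, and for $E_8$ in \cite{HU}. In every case $k_n\le h-2$, so Main Theorem \ref{mt1} applies. The last column of the table is the difference of the two sides of \eqref{ineq}.
\[
\begin{array}{lll}
\text{type}&\text{weights of the generators}&\text{weight of }\delta\\ \hline
A_r,\ 1\le r\le7&4,6,12;\ \ 10,9,\dots,11-r&r(11-r)\\
B_r,\ 2\le r\le4&4,6,12;\ \ 10,8,\dots,12-2r&r(12-2r)\\
C_r,\ 3\le r\le8&4,6,8,10,12;\ \ 18,16,\dots,24-2r&2(r-3)(12-r)\\
D_r,\ 4\le r\le8&4,6,8,10,12,12-r;\ \ 18,16,\dots,26-2r&2(r-4)(12-r)\\
G_2&4,6,10,12,18&0\\
F_4&4,6,10,12,16,18,24&0\\
E_6&4,6,7,10,12,15,16,18,24&0\\
E_7&4,6,10,12,14,16,18,22,24,30&0\\
E_8&4,10,12,16,18,22,24,28,30,36,42&0
\end{array}
\]
Thus a structure without poles exists precisely for $C_3$, $D_4$, $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. For the other nineteen groups the metric $\eta$ degenerates on a hypersurface, as it does in \cite{DSZZ}. The last three rows have the weights of the singularities $Q_{10}$, $Z_{11}$ and $E_{12}$.
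\end{ex}

\begin{ex}
Type $A_1$ is Igusa's algebra $\C[\psi_4,\psi_6,\chi_{10},\chi_{12}]$ of Siegel modular forms of genus two and even weight \cite{Ig1}. The zero set of $\chi_{10}$ is a union of mirrors, so $\delta$ is a multiple of $\chi_{10}$.

The square root $\chi_5$ of $\chi_{10}$ is invariant under a subgroup of index two. That subgroup gives a free pair with weights $4,5,6,12$, and equality holds in \eqref{ineq}. We obtain a five-dimensional Frobenius manifold of charge $7/6$. On $Y$ the coordinates $t_1,t_2,t_3$ are multiples of $\psi_4,\chi_5,\psi_6$.

Normalize $\eta_{13}=\eta_{22}=1$. By homogeneity,
\[
F_0=\alpha\,t_1^4t_3+\beta\,t_1t_3^3+\gamma\,t_1^3t_2^2+\varepsilon\,t_2^2t_3^2 .
\]
At $t_0=0$, the associativity equations with indices $1,2,3$ determine $F_1$ and impose
\[
8\alpha\varepsilon=9\beta\gamma=-3\alpha\beta,\qquad\gamma\,(3\beta+8\varepsilon)=0 .
\]
If $\gamma\varepsilon=0$, then $\alpha=\gamma=0$ or $\beta=\varepsilon=0$. The discriminant would then be a fifth power on the plane $t_2=t_3=0$ or on the plane $t_1=t_2=0$. Igusa's formula for $\chi_{35}^2$ \cite{Ig2} excludes both. So, after rescaling the coordinates and the potential, \eqref{pot} begins with
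\begin{align*}
F_0&=t_1^3t_2^2+t_2^2t_3^2-3\,t_1^4t_3-\tfrac83\,t_1t_3^3,\\
F_1&=\tfrac{42}5\,t_1^6+48\,t_1^3t_3^2+\tfrac{20}3\,t_3^4-12\,t_1^2t_2^2t_3+6\,t_1t_2^4 .
\end{align*}
\end{ex}

\section{LG superpotentials: the exceptional singularities}\label{sec4}

Let $\varphi(\xi_1,\xi_2,\xi_3)$ be one of the fourteen weighted homogeneous exceptional unimodal singularities. It has degree $h$ for integer weights $w_1,w_2,w_3\geq3$ with $w_1+w_2+w_3=h-1$. Write its Milnor number as $n+2$, and its universal unfolding as
\[
\Lambda=\varphi+\sum_{i=0}^{n+1}s_i\,\varphi_i ,
\]
where the $\varphi_i$ form a homogeneous basis of the Jacobi algebra, $\varphi_0$ spans the socle, and $\varphi_{n+1}=1$.

The parameter $s_0$ has weight $k_0=-2$. The others have positive weights $k_1\le\dots\le k_{n+1}=h$. The residue pairing gives $k_i+k_{n+1-i}=h-2$. Let $S$ be the hyperplane $s_0=0$. Let $U\subset S$ be the set over which the surface $\Lambda=0$ has at worst rational double points.

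The Milnor lattice has signature $(2,n)$. Let $V$ be the space of complex linear functions on it. We use two known results.

\begin{enumerate}
\item[(L)] (Looijenga \cite{Lo1}; see also \cite{Lo2}.) The monodromy group $W$ is arithmetic. The periods of $d\xi_1d\xi_2d\xi_3/d\Lambda$ give a $\C^*$-equivariant isomorphism $U\cong Y/W$, where $Y$ is the complement in $\D$ of a $W$-invariant locally finite family of hyperplane sections.

\item[(S)] (K.~Saito \cite{Sa2}, M.~Saito \cite{MS}; see also \cite{He}.) There is a homogeneous primitive form $\omega$. It makes the base of the unfolding a germ $M_\varphi$ of a Frobenius manifold, with unity $\p/\p s_{n+1}$ and Euler field $\sum(k_i/h)s_i\,\p/\p s_i$. Off the discriminant, the periods of $\omega/d\Lambda$ give a local isomorphism to $V$. It takes the intersection form of $M_\varphi$ to a constant multiple of the form on $V$.
\end{enumerate}

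\begin{proof}[Proof of Main Theorem \ref{mt3}]
In a versal family, the fibres with a non-simple singular point occur in codimension at least seven. So $S\setminus U$ has codimension at least six in $S$. By (L), the pair $(W,Y)$ is free, with generators $s_1,\dots,s_{n+1}$. The duality of the weights gives equality in \eqref{ineq}. Let $M$ be the Frobenius manifold of Main Theorem \ref{mt2}, with unity $\p/\p s_{n+1}$ along $S$.

The form $\omega$ has the weight of $d\xi_1d\xi_2d\xi_3$. All variables other than $s_0$ have positive weight, so over $S$ the form $\omega$ is a constant multiple of $d\xi_1d\xi_2d\xi_3$. Normalize the constant to be one. Then the period map of (S) restricts on $S$ to that of (L).

The periods have weight $-1$, so the period map takes the Euler field to $\vartheta/h$. Rescale the metric of $M_\varphi$ so that the period map is an isometry. Near a generic point of $S$ it then carries the structure of $M_\varphi$ to a Frobenius structure on $\M$ with properties (1)--(3) of Main Theorem \ref{mt1}. By local uniqueness this is the structure of $M$.

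The resulting local isomorphism $M_\varphi\to M$ is affine in flat coordinates. It preserves the Euler fields, so it is linear in homogeneous flat coordinates. On each side, the structure constants are power series in $t_0$ whose coefficients are polynomials in $t_1,\dots,t_{n+1}$. These polynomials agree on an open set, so they agree identically. Hence the germs of $M_\varphi$ and $M$ at the origin are isomorphic.

Near the chosen point, the composite of this isomorphism with $M\cong\M$ is the period map. By analytic continuation and homogeneity, the invariants $t_i$ invert the period map along all of $Y$.
\end{proof}

\section{Concluding Remarks}

The construction has two steps. The first finds a direction in the spectrum of the algebra of modular forms along which $g^{ij}$ and $\Gamma^{ij}_l$ are affine. The second unfolds the resulting pencil in the direction of $q$.

The assumption $k_n\le h-2$ enters only through Lemma \ref{affine}. So the proof of Main Theorem \ref{mt1} works for any generator that satisfies the conclusion of that lemma. When several generators have the top weight, this conclusion imposes algebraic conditions on the direction of the unity. They play the role of the equation for the polynomial $P_0$ in \cite[Theorem 3.4]{DSZZ}. We have not classified their solutions.

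Our Frobenius manifolds are germs along the null cone, and we have not determined the largest domain in $V$ on which the flat invariants converge. It would also be interesting to find superpotentials for the nineteen groups with $\delta$ nonconstant, and to describe their flat coordinates near $\delta=0$.

\end{document}
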